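# Naive comprehension in a Logic of Formal Inconsistency with replacement: a non-trivial set theory that proves ZF

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paraconsistent logic has long been expected to rescue the naive conception of set without giving up classical mathematics. This paper presents a set theory **NS** over a Logic of Formal Inconsistency which has the replacement property. Its only set-existence principle is the comprehension schema $\exists y\forall x(x\in y\leftrightarrow\varphi)$, with a detachable biconditional. The schema applies to every formula built by $\wedge$, $\vee$ and $\forall$ from atomic formulas and negations of *arbitrary* formulas. The remaining axioms are ordinary extensionality and five principles stating that certain formulas are consistent. It is proved that the well-founded sets of **NS** satisfy all the axioms of ZF, and that **NS** is non-trivial if there is a weakly compact cardinal. The model takes its values in a Boolean algebra with LFI operators. In modal terms, Mints's comprehension schema over **S4**, together with extensionality and principles of non-contingency, yields a consistent theory that interprets ZF. Finally, it is shown that the construction cannot be carried over to logics with double negation elimination.

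## 1. Introduction: The quest for a paraconsistent foundation of set theory

The naive conception of set rests on two principles: sets with the same members are equal, and every condition determines a set. One of the oldest motivations for paraconsistent logic is the hope of keeping both, by accepting that the Russell set belongs and does not belong to itself. A satisfactory theory of this kind should admit conditions written with all the resources of its language. It should *derive* classical set theory from comprehension. It should also be demonstrably non-trivial. The difficulty is Curry's paradox: if implication is classical, comprehension for $x\in x\to\psi$ yields $\psi$, however negation behaves.

One response is to weaken implication, as in the work of Brady [3] and Weber [23]; classical arguments must then be rebuilt. Another is to postulate versions of the axioms of ZF over a paraconsistent logic, as in [4] and [14]. A third keeps a classical implication and excludes it from the comprehension schema. This is the route of the three-valued theories of Esser [10], Libert [16] and Thomas [22]. It is closely related to positive set theory, whose models are topological spaces in which the sets are the closed classes [11]. In particular, Esser's theory $\mathrm{GPK}^+_\infty$ interprets ZF, and is consistent relative to a weakly compact cardinal [9]. In the usual three-valued setting, implication cannot be admitted freely even under a negation (Remark 3.4). Moreover, no three-valued paraconsistent logic with an implication allows the replacement of provable equivalents [1].

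A parallel question arose in modal logic. Mints asked whether naive set theory could be saved by the schema $\exists y\forall x(x\in y\leftrightarrow\Box\varphi)$, with $\varphi$ arbitrary. Fritz, Lederman, Liu and Scott [13] proved this schema consistent over **S5**. However, the theories they examined turned out to be either inconsistent or too weak to serve as a foundation. Different modal comprehension principles were studied by Krajíček [15] and Wigglesworth [24].

Carnielli, Coniglio and Fuenmayor [5] showed that Logics of Formal Inconsistency (**LFI**s) can be given the replacement property. They supplied a first-order logic **RQmbC**, with a semantics of Boolean algebras with LFI operators (BALFIs), and they proposed paraconsistent set theory as an application of that semantics. Subsequent work has examined the propositional limits and the decidability of these logics [6]. The present paper takes up the set-theoretic application. We introduce a theory **NS** over an axiomatic extension of **RQmbC**, and prove the following.

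**Main Theorem.**

(A) *In **NS** it is provable that the well-founded sets satisfy ZF. Separation and Replacement hold for all formulas of the paraconsistent language with well-founded parameters.*

(B) *If $\kappa$ is a weakly compact cardinal, then **NS** has a model over a non-trivial complete BALFI, whose well-founded sets are those of $V_\kappa$. In particular, **NS** is non-trivial.*

Comprehension in **NS** includes $\exists y\forall x(x\in y\leftrightarrow\neg\psi)$ for every formula $\psi$, which may contain implication, classical negation and the consistency operator. It follows that every condition has a set which agrees with it wherever the condition is consistent. The other axioms, apart from extensionality, say where consistency can be relied on. They are substantial assumptions, but none of them asserts the existence of a set.

The closest earlier results are those of Esser [9, 10]. The ideas of treating sets as closed classes, of finding the classical sets among the isolated points, and of using weak compactness all come from positive set theory. What is new is that topological closure becomes a *connective*, which can be nested freely and obeys the ordinary rules of quantification and identity. The compact models of positive set theory do not provide this. There, the closure of the relation $x\neq y$ meets the diagonal, while the closure of $x\neq x$ is empty, so closure does not commute with substitution. A different model is needed, and **NS** in fact refutes the characteristic schemas of $\mathrm{GPK}^+_\infty$ (Proposition 6.3).

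Section 2 presents the logic. Section 3 introduces **NS** and proves (A). Section 4 obtains BALFI structures from topologies on the finite powers of a set, and Section 5 uses them to prove (B). Section 6 studies some limits for extending the theory. The metatheory is ZFC.

## 2. The logic RQS4

Our language has the binary predicates $\in$ and $=$, the connectives $\wedge,\vee,\to,\neg,\circ$, and the quantifiers $\forall,\exists$. The formula $\circ\alpha$ is read "$\alpha$ is consistent".

**Definition 2.1** ([5, Section 7])**.** The logic **RQmbC** consists of positive classical logic, the usual axioms and rules for the quantifiers, the axiom schemas
$$\alpha\vee\neg\alpha,\qquad \circ\alpha\to(\alpha\to(\neg\alpha\to\beta)),$$
and the rules which infer $\neg\alpha\leftrightarrow\neg\beta$ and $\circ\alpha\leftrightarrow\circ\beta$ from $\alpha\leftrightarrow\beta$.

Let $\bot$ be $\sigma\wedge\neg\sigma\wedge\circ\sigma$ for a fixed sentence $\sigma$. Then ${\sim}\alpha:=\alpha\to\bot$ is a classical negation, and classical first-order reasoning is available for $\wedge,\vee,\to,{\sim},\forall,\exists$. We put $\Box\alpha:={\sim}\neg\alpha$ and $\Diamond\alpha:=\neg{\sim}\alpha$.

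**Definition 2.2.** The logic **RQS4** is obtained from **RQmbC** by adding the schemas

- (t1) ${\sim}\neg(\alpha\to\alpha)$;
- (t2) $\neg(\alpha\wedge\beta)\leftrightarrow(\neg\alpha\vee\neg\beta)$;
- (t3) $\neg{\sim}\neg\alpha\to\neg\alpha$;
- (t4) $\circ\alpha\leftrightarrow{\sim}(\neg\alpha\wedge\neg{\sim}\alpha)$;

and the identity axioms $x=x$ and $x=y\to(\varphi[z/x]\to\varphi[z/y])$, for every $\varphi$ in which $x$ and $y$ are free for $z$.

This is a presentation of quantified **S4** with identity, without the Barcan formula. For the reading of **S4** as an **LFI**, see [7] and [17].

A *theory* is obtained by adding axioms to the calculus, so that all the rules apply to them. Every theory therefore has the replacement property [5, Section 7]. A theory is *non-trivial* if it does not prove $\bot$.

**Lemma 2.3.** *In every theory over **RQS4**, the operator $\Box$ obeys the laws of **S4**, including necessitation. The equivalences $\Diamond\alpha\leftrightarrow{\sim}\Box{\sim}\alpha$ and $\circ\alpha\leftrightarrow(\Box\alpha\vee\Box{\sim}\alpha)$ are provable, and so are:*

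1. *$\circ\alpha\to\circ{\sim}\alpha$, and $(\circ\alpha\wedge\circ\beta)\to\circ(\alpha\,\#\,\beta)$ for $\#\in\{\wedge,\vee,\to\}$;*
2. *$\circ\alpha\to((\Box\alpha\leftrightarrow\alpha)\wedge(\Diamond\alpha\leftrightarrow\alpha))$;*
3. *$\Box(\alpha\leftrightarrow\beta)\to(\circ\alpha\leftrightarrow\circ\beta)$;*
4. *$\Box\forall x\,\alpha\to\forall x\,\Box\alpha$.*

*Proof.* Excluded middle for $\neg$ gives $\Box\alpha\to\alpha$. Axiom (t2) gives $\Box(\alpha\wedge\beta)\leftrightarrow(\Box\alpha\wedge\Box\beta)$, and (t3) gives $\Box\alpha\to\Box\Box\alpha$. If $\alpha$ is a theorem, so is $\alpha\leftrightarrow(\alpha\to\alpha)$, and $\Box\alpha$ follows from (t1) by replacement. The two equivalences come from the definitions and (t4). Items 1–4 are then standard facts of normal modal logic. ∎

A *BALFI* is a Boolean algebra with unary operations satisfying $a\vee\neg a=1$ and $a\wedge\neg a\wedge\circ a=0$. A *structure* consists of a non-empty domain $U$, a complete BALFI, and interpretations of the predicates as functions from $U^2$ to the BALFI. The value $[\![\varphi]\!]_\mu$ under an assignment $\mu$ is computed homomorphically, with infima and suprema for the quantifiers. A formula is *valid* in the structure if its value is always $1$. The axioms of **RQmbC** are valid in every structure, and its rules preserve validity in each structure [5, Section 7.1].

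**Example 2.4.** For a topological space $\Omega$, let $\mathcal B(\Omega)$ be its powerset algebra, where $\neg A$ is the closure of $\Omega\setminus A$ and $\circ A$ is the complement of the boundary of $A$. This is a complete BALFI, in which $\Box$ is interior and $\Diamond$ is closure. Hence it validates (t1)–(t4).

## 3. The theory NS: recovering ZF from comprehension

**Definition 3.1.** The class of *guarded* formulas is the least class which contains the atomic formulas and all formulas $\neg\psi$, with $\psi$ arbitrary, and is closed under $\wedge$, $\vee$ and $\forall$.

Thus every formula written with $\wedge,\vee,\neg,\forall$ is guarded, and so is $\Diamond\psi$ for every $\psi$.

We write $x\subseteq a$ for $\forall u(u\in x\to u\in a)$, and $b\doteq x\cap a$ for $\forall u(u\in b\leftrightarrow(u\in x\wedge u\in a))$. A *minimal member* of $y$ is a member of $y$ having no member in common with $y$. Following Montague [18], we call $x$ *well-founded* if every set to which it belongs has a minimal member:
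$$W(x):=\forall y\big(x\in y\to\exists z(z\in y\wedge\forall u(u\in z\to{\sim}(u\in y)))\big).$$
Let $N(x)$ be the conjunction of $W(x)$ with the usual bounded formula saying that $x$ is a finite von Neumann ordinal. In formulas of classical set theory, and in informal arguments, negation is always read as ${\sim}$.

**Definition 3.2.** The theory **NS** over **RQS4** has the axioms

- (Ext) $\forall z(z\in x\leftrightarrow z\in y)\to x=y$;
- (Comp) $\exists y\forall x(x\in y\leftrightarrow\varphi)$, for every guarded $\varphi$ in which $y$ is not free;

and the following *consistency axioms*, where $\varphi$ is arbitrary:

- (c1) $\circ(x=y)$;
- (c2) $W(a)\to\circ(a\in x)$;
- (c3) $\big(W(a)\wedge\forall u(u\in a\to\circ\varphi)\big)\to\circ\exists u(u\in a\wedge\varphi)$;
- (c4) $(W(x_1)\wedge\dots\wedge W(x_n))\to\circ\varphi$, if the free variables of $\varphi$ are among $x_1,\dots,x_n$ (where $n\geq0$);
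- (c5) $\circ N(x)$.

Parameters are allowed in (Comp) and (c3). The theory without (c5) is denoted by $\mathbf{NS}^-$.

Axioms (c2) and (c4) express the view that well-founded sets are not a source of paradox. Axiom (c3) is a bounded form of da Costa's principle that consistency propagates through quantifiers [8]. Axiom (c5) will take the place of the axiom of infinity.

**Example 3.3.** The formula $x=x$ gives a universal set. The formula $\neg(x\in x)$ gives a Russell set $r$, with $r\in r\leftrightarrow\neg(r\in r)$. By excluded middle both sides hold, so **NS** proves $\exists r(r\in r\wedge\neg(r\in r))$. For any $\psi$ there is also a Curry set, defined by $\Diamond(x\in x\to\psi)$.

**Remark 3.4.** In the three-valued logic **J3** (or **LFI1**), a formula ${\sim}\alpha$ only takes classical values. There the guarded formula $\neg{\sim}{\sim}(x\in x)$ is equivalent to ${\sim}(x\in x)$, and (Comp) is trivial. It is essential for us that a classical negation may itself be inconsistent.

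The next three lemmas are proved inside $\mathbf{NS}^-$.

**Lemma 3.5 (Gentle comprehension).** *For every formula $\varphi$ in which $y$ is not free, $\exists y\forall x(\circ\varphi\to(x\in y\leftrightarrow\varphi))$. In particular, a condition which is consistent for all $x$ defines a set.*

*Proof.* Apply (Comp) to $\Diamond\varphi$, and use Lemma 2.3(2). ∎

**Lemma 3.6.** *A set is well-founded if and only if all its members are. No well-founded set belongs to itself.*

*Proof.* Suppose that all the members of $a$ are well-founded, and let $a\in y$. Either $a$ is a minimal member of $y$, or some member of $a$ belongs to $y$. In the second case $y$ has a minimal member as well. Hence $W(a)$.

Conversely, let $W(a)$, $b\in a$ and $b\in y$. By (Comp), $y\cup\{a\}$ is a set, and so it has a minimal member $z$. Since $b\in a$ and $b\in y$, the set $z$ is not $a$. Hence $z$ is a minimal member of $y$. This proves $W(b)$.

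Finally, if $a\in a$, then the set $\{a\}$ given by (Comp) has no minimal member. ∎

**Lemma 3.7.** *Let $a$ be well-founded and let $x$ be arbitrary. Then:*

1. *$\circ(x\in a)$;*
2. *there is a well-founded $b$ such that $\Box(b\doteq x\cap a)$;*
3. *$\circ(x\subseteq a)$.*

*Proof.* (1) The formula $x\in a$ is logically equivalent to $\exists u(u\in a\wedge u=x)$, which is consistent by (c1) and (c3). The claim follows by replacement.

(2) Each $u\in a$ is well-founded, so $\circ(u\in x)$ by (c2). By (c1), Lemma 2.3(1) and (c3), the condition $\exists u(u\in a\wedge(u=v\wedge u\in x))$ is consistent for all $v$. Lemma 3.5 gives a set $b$ with $b\doteq x\cap a$, and $b$ is well-founded by Lemma 3.6. Now $b\doteq x\cap a$ is logically equivalent to
$$b\subseteq a\ \wedge\ {\sim}\exists u\big(u\in a\wedge{\sim}(u\in b\leftrightarrow u\in x)\big).$$
The first conjunct is consistent by (c4). The second is consistent by (c2), (c3) and Lemma 2.3(1). Being true and consistent, the conjunction is necessary.

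(3) By (Ext), the formula $b\doteq x\cap a\to(x\subseteq a\leftrightarrow x=b)$ is a theorem, and hence so is its necessitation. For the $b$ of item (2) we obtain $\Box(x\subseteq a\leftrightarrow x=b)$. Now apply (c1) and Lemma 2.3(3). ∎

We can now prove part (A) of the Main Theorem.

**Theorem 3.8 (Recovery of ZF).** ***NS** proves the relativization to $W$ of every axiom of ZF. Separation and Replacement hold for all formulas of the language with well-founded parameters. All of this except Infinity is provable in $\mathbf{NS}^-$.*

*Proof.* By Lemma 3.6, the class $W$ is transitive and contains every set of well-founded sets. So for each existence axiom it is enough to show that the required collection of well-founded objects is a set. By Lemma 3.5, it is enough to define it by a condition that is consistent for all $x$. Below, $a$, $a'$ and the parameters $\bar p$ are well-founded.

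*Extensionality* follows from (Ext) and transitivity.

*Foundation.* If $a$ has a member $b$, then $W(b)$, so $a$ has a minimal member.

*Empty set and Pairing.* The conditions ${\sim}(x=x)$ and $x=a\vee x=a'$ are consistent by (c1).

*Union.* The condition $\exists u(u\in a\wedge x\in u)$ is consistent by Lemma 3.7(1) and (c3).

*Power set.* The condition $x\subseteq a$ is consistent by Lemma 3.7(3). Every $x$ satisfying it is well-founded by Lemma 3.6.

*Separation.* For $u\in a$, the formula $\varphi(u,\bar p)$ is consistent by (c4). Hence $\exists u(u\in a\wedge(u=x\wedge\varphi(u,\bar p)))$ is consistent by (c1) and (c3).

*Replacement.* Suppose that for each $u\in a$ there is exactly one well-founded $x$ with $\psi(u,x,\bar p)$. Let $\chi$ be $\psi\wedge W(x)$. Fix $u\in a$, and let $b$ be the corresponding value. The formula $\forall x(\chi(u,x,\bar p)\leftrightarrow x=b)$ is true and has only well-founded parameters, so it is necessary by (c4). By Lemma 2.3(3,4) and (c1), the formula $\chi(u,x,\bar p)$ is consistent for every $x$. Therefore $\exists u(u\in a\wedge\chi(u,x,\bar p))$ is consistent by (c3).

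*Infinity.* By the axioms already obtained, the class defined by $N$ contains $\emptyset$ and is closed under successor. By (c5), it is a set. ∎

The sets that are not well-founded also yield a compactness principle for the classical universe.

**Theorem 3.9 (Tree property).** *The following is provable in $\mathbf{NS}^-$. Let $\theta(x)$ be a formula with well-founded parameters, and suppose that no well-founded set contains all the objects satisfying $\theta$. Then there is a set $p$ such that, for every well-founded $a$, some $u$ outside $a$ satisfies $\theta(u)$ and $u\cap a=p\cap a$.*

*Proof.* The set defined by $\Diamond\theta(x)$ contains all the objects satisfying $\theta$, so it is not well-founded. By Lemma 3.6, it has a member $p$ which is not well-founded.

Let $a$ be well-founded. Then ${\sim}(p\in a)$, and this is necessary by Lemma 3.7(1). Take a well-founded $b$ with $\Box(b\doteq p\cap a)$. From $\Diamond\theta(p)$ we infer
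$$\Diamond\exists u\big(\theta(u)\wedge{\sim}(u\in a)\wedge b\doteq u\cap a\big).$$
All the parameters of this formula are well-founded, so by (c4) the diamond can be removed. ∎

Suppose that $\theta$ defines a tree of binary sequences with nodes of every ordinal length. Taking $a=V_\alpha$ for limit $\alpha$ shows that the well-founded members of $p$ form a cofinal branch. This explains the role of weak compactness in Section 5.

## 4. BALFI structures from topologies on finite powers

We now describe a method for building structures. It is a variant of the topological semantics of quantified **S4** [20]; compare the sheaf semantics of [2].

For a function $f:\{1,\dots,m\}\to\{1,\dots,n\}$, let $f^*:D^n\to D^m$ send $(a_1,\dots,a_n)$ to $(a_{f(1)},\dots,a_{f(m)})$.

**Definition 4.1.** A *topological universe* consists of an infinite set $D$, a relation $E\subseteq D^2$, and a topology on each $D^n$ (for $n\geq0$), such that all the maps $f^*$ are continuous and open.

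The topology on $D^n$ need not be a product topology. Given a list $\bar x$ of $n$ distinct variables which includes the free variables of $\varphi$, define $\|\varphi\|_{\bar x}\subseteq D^n$ as follows. Atomic formulas are interpreted by $E$ and by equality. Connectives are interpreted in $\mathcal B(D^n)$. After renaming $z$ if necessary, put
$$\|\forall z\,\varphi\|_{\bar x}=\{\bar a:(t,\bar a)\in\|\varphi\|_{z,\bar x}\text{ for all }t\in D\},$$
and similarly for $\exists$.

Thus formulas without $\neg$ and $\circ$ have their ordinary meaning in $(D,E)$, and ${\sim}$ is complementation. The formula $\circ\varphi$ holds at $\bar a$ exactly when $\varphi$ has a constant truth value on some neighborhood of $\bar a$.

**Proposition 4.2.** *For every topological universe there are a non-empty space $\Omega$ and a structure over $\mathcal B(\Omega)$ which validates **RQS4**, and in which $\varphi$ is valid if and only if $\|\varphi\|_{\bar x}=D^n$. Moreover, whether a tuple belongs to $\|\varphi\|_{\bar x}$ depends only on the values it gives to the free variables of $\varphi$, and not on the list $\bar x$.*

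*Proof.* Let $U$ be a set of the same cardinality as $D$, and let $\Omega$ be the set of all surjections $w:U\to D$. For $\bar u\in U^n$, define $p_{\bar u}:\Omega\to D^n$ by $p_{\bar u}(w)=w(\bar u)$. If $\bar u$ has no repetitions then $p_{\bar u}$ is onto, since $D$ is infinite.

The sets $p_{\bar u}^{-1}(O)$, with $O$ open, form a base for a topology on $\Omega$, because the maps $f^*$ are continuous. Each $p_{\bar u}$ is continuous. It is also open. Indeed, any basic set can be written as $p_{\bar v}^{-1}(O)$, where $\bar v$ has no repetitions and includes the entries of $\bar u$. Its image under $p_{\bar u}$ is then $f^*(O)$ for a suitable $f$.

Take $U$ as the domain. Interpret $u\in v$ as $\{w:w(u)\,E\,w(v)\}$, and $u=v$ as $\{w:w(u)=w(v)\}$. By induction on $\varphi$, for every assignment $\mu$,
$$[\![\varphi]\!]_\mu=p_{\mu(\bar x)}^{-1}\big(\|\varphi\|_{\bar x}\big).\tag{$*$}$$
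The atomic and Boolean cases are immediate. For $\neg$ and $\circ$, inverse images under continuous open maps commute with closure. For the quantifiers, $w(u)$ ranges over all of $D$ as $u$ ranges over $U$.

Taking $\mu$ injective in $(*)$ gives the assertions about validity and about the list of variables. By $(*)$, whether $w\in[\![\varphi]\!]_\mu$ depends only on $w\circ\mu$, which gives the identity axioms. The rest follows from Example 2.4. ∎

## 5. A model of NS

Throughout this section, $\kappa$ is either $\omega$ or a weakly compact cardinal. We use three properties: $\kappa$ is regular; $2^\lambda<\kappa$ whenever $\lambda<\kappa$; and every tree of height $\kappa$ whose levels have size less than $\kappa$ has a cofinal branch. In particular, $|V_\kappa|=\kappa$, and every subset of $V_\kappa$ of size less than $\kappa$ belongs to $V_\kappa$. From now on $\alpha,\beta,\gamma,\xi$ denote ordinals below $\kappa$.

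We first define a large supply of names for closed classes, and then select one name for each class.

### 5.1 Terms, cells and membership

**Definition 5.1.** The set $T$ of *terms* is generated by three disjoint kinds of formal expressions:

- *constants*, which are the elements $m$ of $V_\kappa$;
- *ideal points* $\infty(X,i)$, for $X\subseteq V_\kappa$ and $i\in\omega$;
- *compound terms* $\langle\gamma,X,I;\bar a\rangle$, for $\gamma<\kappa$, $X\subseteq V_\kappa$, $I\subseteq\kappa$, and $\bar a$ a finite, possibly empty, tuple of terms.

Constants and ideal points are called *atoms*. Their *traces* are $\mathrm{tr}(m)=m$ and $\mathrm{tr}(\infty(X,i))=X$. A compound term as above has *color* $\gamma$ and *parameter tuple* $\bar a$.

The *subterms* of an atom consist of the atom alone. Those of a compound term are the term itself and the subterms of its parameters. We write $\mathrm{sub}(\bar a)$ for the finite set of all subterms of entries of $\bar a$. For a term $t$, the statement $t\in V_\alpha$ means that $t$ is a constant lying in $V_\alpha$.

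**Definition 5.2.** An *$\alpha$-map* is a bijection $h$ between finite sets of terms, both closed under subterms, such that:

1. each atom $u$ is sent to an atom, and either $h(u)=u$, or else $u,h(u)\notin V_\alpha$ and $\mathrm{tr}(u)\cap V_\alpha=\mathrm{tr}(h(u))\cap V_\alpha$;
2. each term $\langle\gamma,X,I;\bar a\rangle$ is sent to a term $\langle\gamma,X',I';h(\bar a)\rangle$ with $X'\cap V_\alpha=X\cap V_\alpha$ and $I'\cap\alpha=I\cap\alpha$.

We write $\bar a\approx_\alpha\bar b$ if some $\alpha$-map sends $\bar a$ to $\bar b$.

The $\alpha$-maps are closed under inverses, composition, and restriction to subsets closed under subterms. Hence $\approx_\alpha$ is an equivalence relation on each $T^n$. Its classes are called *$\alpha$-cells*. If $\alpha\leq\beta$, then $\approx_\beta$ refines $\approx_\alpha$. An $\alpha$-map and its inverse fix the elements of $V_\alpha$ on which they are defined, and so
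$$m\in V_\alpha\ \text{ and }\ \bar a\approx_\alpha\bar b\quad\text{imply}\quad(m,\bar a)\approx_\alpha(m,\bar b).\tag{$\dagger$}$$

A cell is described by finitely many elements of $V_\kappa$, so there are at most $\kappa$ cells. For each $n$, fix a list $(C^n_\xi)_{\xi<\kappa}$ of all the cells of $T^{n+1}$, in which every cell occurs cofinally often.

**Definition 5.3.** The relation $E\subseteq T^2$ is defined as follows.

- If $y$ is a constant, then $t\,E\,y$ iff $t$ is a constant belonging to $y$.
- If $y=\infty(X,i)$, then $t\,E\,y$ iff either $t$ is a constant in $X$, or $t$ is a non-constant term different from $y$.
- If $y=\langle\gamma,X,I;\bar a\rangle$ with $\bar a$ of length $n$, then $t\,E\,y$ holds unless
  - (i) $t$ is a constant outside $X$, or
  - (ii) there is $\xi\in I$ such that $(t,\bar a)\in C^n_\xi$ and $t\notin V_\xi$.

Thus $I$ lists cells to be removed. The proviso $t\notin V_\xi$ ensures that each constant is affected only by a bounded part of that list.

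**Lemma 5.4.**

1. *If $t\,E\,y$ fails, then $E$ fails throughout some cell containing $(t,y)$.*
2. *If $m$ is a constant and $m\,E\,y$, then $E$ holds throughout some cell containing $(m,y)$.*

*Proof.* (1) In each case we choose $\alpha$ and consider $(t',y')\approx_\alpha(t,y)$.

If $y$ is a constant, take $\alpha$ with $y\in V_\alpha$. Then $y'=y$, and either $t'=t$ or $t'\notin V_\alpha$. In both cases $t'$ is not a member of $y$.

If $y$ is an ideal point and $t$ is a constant outside its trace, take $\alpha$ with $t\in V_\alpha$. Then $t'=t$, and $y'$ is an atom whose trace omits $t$. If instead $t=y$, then $t'=y'$ is an atom, and no atom is $E$-related to itself.

If $y$ is compound and (i) applies, take $\alpha$ with $t\in V_\alpha$. Then (i) applies to $(t',y')$. If (ii) applies with index $\xi$, take $\alpha>\xi$ so large that $C^n_\xi$ is a union of $\alpha$-cells. Then (ii) applies to $(t',y')$ with the same index.

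(2) Choose $\beta$ with $m\in V_\beta$. If $y$ is an atom, the $\beta$-cell of $(m,y)$ works. If $y$ is compound, only indices $\xi<\beta$ can exclude $m$ through (ii). By regularity, choose $\alpha\geq\beta$ such that $C^n_\xi$ is a union of $\alpha$-cells for all $\xi<\beta$. Then neither (i) nor (ii) applies anywhere in the $\alpha$-cell of $(m,y)$. ∎

### 5.2 Markers and full sets of terms

Many terms name the same class, so some must be discarded. Yet enough must remain for the maps $f^*$ to be open. We therefore reserve a family of terms whose extensions can always be told apart from the others. The device is in the spirit of Friedberg's enumeration without repetitions [12].

A *stub* is a tuple $s=(n,\gamma,\alpha,X,I,k)$ with $n,k\in\omega$, $X\subseteq V_\alpha$ and $I\subseteq\alpha$. There are $\kappa$ stubs.

In any cell, either all the first coordinates are atoms, or they are all compound and of the same color. So, by regularity, we can choose an injective function $g$ from stubs to $\kappa$ with the following property: $g(s)$ exceeds the color of every compound first coordinate occurring in the cells $C^n_\xi$ with $\xi<\alpha$. The set
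$$Z_s=\{(t,\bar b)\in T^{n+1}: t\text{ is compound, with color }g(s)\text{ and parameter tuple }\bar b\}$$
is a non-empty union of cells. Put $I_s=\{\xi\geq\alpha:C^n_\xi\subseteq Z_s\}$. Since every cell is listed cofinally often, $Z_s=\bigcup_{\xi\in I_s}C^n_\xi$.

**Definition 5.5.** For a stub $s=(n,\gamma,\alpha,X,I,k)$ and $\bar a\in T^n$, the *marker* $j(s,\bar a)$ is the term $\langle\gamma,X,I\cup I_s;\bar a\rangle$. A set $D\subseteq T$ is *full* if it contains all atoms, is closed under subterms, and contains every marker whose parameters lie in $D$.

Varying $k$ changes $g(s)$, and hence $I_s$, so it produces infinitely many different markers. By the choice of $g$, for every compound term $t$ of color at least $g(s)$,
$$t\,E\,j(s,\bar a)\text{ fails}\quad\text{iff}\quad t\text{ has color }g(s)\text{ and parameter tuple }\bar a.\tag{$\ddagger$}$$

**Lemma 5.6 (Extension).** *Let $D$ be full, let $h$ be an $\alpha$-map between subsets of $D$, let $\bar a$ be a tuple in $D$, and let $G$ be a finite set. Then $h$ extends to an $\alpha$-map between subsets of $D$ which is defined on $\bar a$, and which sends the compound terms newly added to its domain outside $G$.*

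*Proof.* Add the missing elements of $\mathrm{sub}(\bar a)$ one at a time, subterms first.

Send a constant in $V_\alpha$ to itself. It is not yet in the range, since it could only be the image of itself. Send any other atom $u$ to a point $\infty(\mathrm{tr}(u),i)$ not yet in the range.

Send $\langle\gamma,X,I;\bar c\rangle$, with $\bar c$ of length $n$, to $j(s,h(\bar c))$, where $s=(n,\gamma,\alpha,X\cap V_\alpha,I\cap\alpha,k)$. Choose $k$ so that this marker lies outside $G$ and outside the current range. ∎

**Proposition 5.7.** *Let $D$ be full. Give each $D^n$ the topology whose basic open sets are the intersections of cells with $D^n$, and restrict $E$ to $D$. The result is a topological universe in which $E$ is closed, the diagonal of $D^2$ is clopen, and every tuple of constants is isolated.*

*Proof.* Two cells are either nested or disjoint, so they form a base. The maps $f^*$ preserve each $\approx_\alpha$, so they are continuous.

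To see that they are open, let $\bar a\in D^n$, and let $\bar b\in D^m$ satisfy $\bar b\approx_\alpha f^*(\bar a)$. By Lemma 5.6, there is an $\alpha$-map $h$ between subsets of $D$ which sends $f^*(\bar a)$ to $\bar b$ and is defined on $\bar a$. Then $h(\bar a)\approx_\alpha\bar a$ and $f^*(h(\bar a))=\bar b$. Thus $f^*$ sends basic open sets onto basic open sets.

The relation $E$ is closed by Lemma 5.4(1). The diagonal is clopen because $\alpha$-maps are bijections. A tuple of elements of $V_\alpha$ is alone in its $\alpha$-cell. ∎

### 5.3 Extensionality and comprehension

For $y\in T$ and $D\subseteq T$, let $\mathrm{ext}_D(y)=\{t\in D:t\,E\,y\}$. We call $D$ *extensional* if $\mathrm{ext}_D$ is injective on $D$.

**Lemma 5.8.** *Let $D$ be full.*

1. *The function $\mathrm{ext}_D$ is injective on the set of all atoms and markers in $D$.*
2. *Suppose that a marker $j(s,\bar a)\in D$ has the same extension in $D$ as a compound term $z\in D$ with parameter tuple $\bar b$. Then every compound entry of $\bar a$ belongs to $\mathrm{sub}(\bar b)$.*

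*Proof.* Being full, $D$ contains compound terms of every color, with every parameter tuple from $D$.

(1) A constant has no compound members. An ideal point has all the compound terms of $D$ as members. By $(\ddagger)$, a marker has some but not all of them. So the extension determines the kind.

A constant is determined by its members. An ideal point is the only non-constant term outside its own extension. For a marker $j(s,\bar a)$, the greatest color of a compound non-member is $g(s)$, which determines $s$. The non-members of that color then determine $\bar a$.

(2) Suppose that $a_i$ is compound and $a_i\notin\mathrm{sub}(\bar b)$. Take $t\in D$ with color $g(s)$ and parameter tuple $\bar a$. By $(\ddagger)$, $t$ is not a member of the marker, and so it is not a member of $z$. Hence $(t,\bar b)$ lies in one of the cells removed by $z$, say an $\alpha$-cell.

By Lemma 5.6, the identity on $\mathrm{sub}(\bar b)$ extends to an $\alpha$-map $h$ defined on $t$, with values in $D$ and with $h(a_i)\neq a_i$. The tuple $(h(t),\bar b)$ lies in the same cell, so the compound term $h(t)$ is not a member of $z$. But $h(t)$ has color $g(s)$ and a parameter tuple different from $\bar a$. By $(\ddagger)$ it is a member of the marker, a contradiction. ∎

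**Theorem 5.9.** *There is a full extensional set $D$ with the following property: for every closed $F\subseteq D^{n+1}$ and every $\bar a\in D^n$, some $z\in D$ satisfies*
$$\mathrm{ext}_D(z)=\{t\in D:(t,\bar a)\in F\}.$$

*Proof.* The least full set consists of atoms and markers, so it is extensional by Lemma 5.8(1). The union of a non-empty chain of full extensional sets is full and extensional. By Zorn's lemma, there is a maximal full extensional set $D$.

Given $F$ and $\bar a$, let $y=\langle0,X,I;\bar a\rangle$, where
$$X=\{m\in V_\kappa:(m,\bar a)\in F\},\qquad I=\{\xi:C^n_\xi\cap F=\emptyset\}.$$
Let $t\in D$. If $(t,\bar a)\in F$, then neither (i) nor (ii) of Definition 5.3 applies. If $(t,\bar a)\notin F$ and $t$ is a constant, then (i) applies. If $(t,\bar a)\notin F$ and $t$ is not a constant, then (ii) applies, because $F$ is closed. Hence $\mathrm{ext}_D(y)$ is the required set.

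Suppose that no element of $D$ has this extension. Then $y\notin D$. Let $D'$ be the closure of $D\cup\{y\}$ under the formation of markers. This set is full. We show that it is extensional, contradicting the maximality of $D$.

Distinct elements of $D\cup\{y\}$ already have distinct extensions in $D$, and hence in $D'$. Any other element of $D'$ is a marker $j$ with a parameter $c\notin D$. This parameter is compound, since $D$ contains all atoms.

By Lemma 5.8(1), applied to $D'$, the extension of $j$ differs from those of all atoms and all other markers. It remains to compare $j$ with a compound term of $D\cup\{y\}$. The parameter tuple $\bar b$ of such a term lies in $D$, so $c\notin\mathrm{sub}(\bar b)$. By Lemma 5.8(2), applied to $D'$, the two extensions differ. ∎

### 5.4 The well-founded part

Fix a set $D$ as in Theorem 5.9.

**Lemma 5.10.** *An element of $D$ satisfies $W$ if and only if it is a constant.*

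*Proof.* We first show that if $y\in D$ and $Y=\mathrm{ext}_D(y)$ consists of constants, then $y$ is a constant. If $|Y|<\kappa$, then $Y\in V_\kappa$, and $y$ is this constant by extensionality.

Suppose that $|Y|=\kappa$. Consider the pairs $(\alpha,Z)$ such that $m\cap V_\alpha=Z$ for $\kappa$ many $m\in Y$, ordered by restriction. They form a tree. Each of its $\kappa$ levels has size less than $\kappa$, and is non-empty by regularity. A cofinal branch gives $X\subseteq V_\kappa$ such that, for every $\alpha$, there are $\kappa$ many $m\in Y$ with $m\cap V_\alpha=X\cap V_\alpha$.

Choose $i$ such that $u=\infty(X,i)$ is not a subterm of $y$. For each $\alpha$, choose $m\in Y$ as above, outside $V_\alpha\cup\mathrm{sub}(y)$. The identity on $\mathrm{sub}(y)$, extended by $u\mapsto m$, shows that $(u,y)\approx_\alpha(m,y)$. Since $E$ is closed, $u\,E\,y$. This is impossible, as $u$ is not a constant.

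Thus every non-constant element has a non-constant member. The non-constant elements form a closed subset of $D$, since constants are isolated. By Theorem 5.9, they are exactly the members of some $z\in D$. This $z$ has no minimal member, so no non-constant element satisfies $W$.

Conversely, if a constant belongs to some $y\in D$, then a constant of least rank in $y$ is a minimal member of $y$. So every constant satisfies $W$. ∎

We can now prove part (B) of the Main Theorem.

**Theorem 5.11 (Non-triviality).** *The structure associated with $D$ by Proposition 4.2 validates $\mathbf{NS}^-$, and it validates **NS** if $\kappa>\omega$. The well-founded part of $(D,E)$ is $(V_\kappa,\in)$. Hence $\mathbf{NS}^-$ is non-trivial, and **NS** is non-trivial if there is a weakly compact cardinal.*

*Proof.* The assertion about the well-founded part is Lemma 5.10. By Proposition 4.2, it is enough to check that each axiom holds at every tuple of $D$.

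(Ext) holds because $D$ is extensional.

For (Comp), we show by induction that every guarded formula defines a closed set. This holds for atomic formulas by Proposition 5.7 and the continuity of the maps $f^*$. It holds for $\neg\psi$ by definition, whatever $\psi$ may be. It is preserved by $\wedge$ and $\vee$. It is preserved by $\forall$, because projections are open. Now apply Theorem 5.9.

Axiom (c1) holds because the diagonal is clopen. Axiom (c2) holds by the two parts of Lemma 5.4. Axiom (c4) holds because tuples of constants are isolated.

For (c3), let $a$ be a constant, and let $\bar p$ be the values of the remaining parameters. Suppose that, for every $m\in a$, the formula $\varphi$ has a constant truth value on the $\alpha_m$-cell of $(m,a,\bar p)$. Since $|a|<\kappa$, there is $\alpha$ above all the $\alpha_m$ with $a\in V_\alpha$.

Every tuple of $D$ in the $\alpha$-cell of $(a,\bar p)$ has the form $(a,\bar q)$. By $(\dagger)$, we have $(m,a,\bar q)\approx_\alpha(m,a,\bar p)$ for all $m\in a$. Hence $\exists u(u\in a\wedge\varphi)$ has a constant truth value on that cell.

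Finally, let $\kappa>\omega$. The formula $N$ defines the set of finite ordinals, which is contained in $V_\omega$. Each element of $V_\omega$ is alone in its $\omega$-cell. So this set and its complement are both unions of $\omega$-cells, which gives (c5).

All theorems are therefore valid in the structure, whereas $\bot$ has value $\emptyset\neq\Omega$. ∎

**Remark 5.12.**

(1) If $\sigma$ is a sentence of classical set theory and **NS** proves its relativization to $W$, then $\sigma$ is true in $V_\kappa$ for every weakly compact $\kappa$. The relativized axiom of choice holds in the model, so it may be added to **NS**.

(2) Add a constant $r$ to the language, and interpret it by some $u\in U$. At a point $w\in\Omega$ such that $w(u)$ is the Russell set, both $r\in r$ and $\neg(r\in r)$ hold. So these two sentences can be added as premises, in the local sense of [5], without trivialization.

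**Corollary 5.13.** *If there is a weakly compact cardinal, then there is a consistent theory over quantified **S4** which interprets ZF, and whose axioms are extensionality, Mints's schema $\exists y\forall x(x\in y\leftrightarrow\Box\varphi)$ for all $\varphi$, and principles of non-contingency.*

*Proof.* Consider the axioms (Ext), (c1)–(c5), the instances of (Comp) for negations, and
$${\sim}(x\in y)\to\circ(x\in y).$$
They all hold in the model, the last because $E$ is closed. Together they prove $\Diamond\varphi\leftrightarrow\varphi$ for every guarded $\varphi$, by induction on $\varphi$; the case of $\forall$ uses $\Diamond\forall x\,\alpha\to\forall x\,\Diamond\alpha$. Hence they prove all of (Comp), and Theorem 3.8 applies to them.

Now replace every atomic formula $x\in y$ by ${\sim}(x\in y)$. Up to logical equivalence, this translation is its own inverse. It leaves (Ext) unchanged and turns comprehension for negations into Mints's schema. The other axioms become principles of non-contingency, since $\circ\alpha$ is $\Box\alpha\vee\Box{\sim}\alpha$. ∎

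## 6. Limits for comprehension while preserving non-triviality

The logics **RbC** and **RCi** of [5] contain the axiom (**cf**): $\neg\neg\alpha\to\alpha$. Adding this axiom to **RQS4** gives quantified **S5**. None of these logics can support a theory like **NS**.

**Proposition 6.1.** *A theory over **RQmbC** with identity is trivial if it contains (**cf**), (Comp) and $W(x)\to\circ W(x)$.*

*Proof.* Let $z$ be the set defined by $\neg\neg W(x)$. By (**cf**), every member of $z$ is well-founded. Conversely, if $W(x)$, then $\circ W(x)$ rules out $\neg W(x)$, and so $\neg\neg W(x)$ holds by excluded middle. Thus the members of $z$ are exactly the well-founded sets.

The proof of Lemma 3.6 uses only (Comp) and classical reasoning. By that lemma $z$ is well-founded, so $z\in z$, which the same lemma excludes. ∎

This accounts for the contrast with the **S5** setting of [13]. There, comprehension is incompatible even with the assumption that being well-founded is a non-contingent property of the sets that have it.

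Next, the witnesses for (Comp) cannot be named by terms subject to the global rules. The argument is familiar from the inconsistency results of [13].

**Proposition 6.2.** *A theory over **RQS4** is trivial if it proves $\forall x(x\in r\leftrightarrow\neg(x\in x))$ for some constant $r$.*

*Proof.* Both $r\in r$ and $\neg(r\in r)$ are theorems. Necessitation of the first gives ${\sim}\neg(r\in r)$. ∎

Finally, $\mathrm{GPK}^+_\infty$ has two characteristic schemas. One is comprehension for positive formulas with bounded universal quantifiers. The other is the closure schema, by which every definable class is included in a least set.

**Proposition 6.3.** *The theory $\mathbf{NS}^-$ refutes an instance of each of these schemas. It also becomes trivial if the hypothesis $W(a)$ is dropped from (c3).*

*Proof.* By (c1), the formula $\neg(x=p)$ is equivalent to ${\sim}(x=p)$. So (Comp) shows that $z\setminus\{p\}$ is a set for all $z$ and $p$.

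Suppose that $z$ contains all the well-founded sets. By Lemma 3.6, it has a member $p$ which is not well-founded. Then $z\setminus\{p\}$ is a smaller set containing all of them. This refutes closure.

Let $V$ be the universal set. Suppose that the bounded positive formula
$$\exists z\big(\forall u(u\in z\to u\in V)\wedge x\in z\big)$$
and all others of its kind defined sets. In particular, power sets would exist, since $\forall u(u\in x\to u\in a)$ is bounded positive. We obtain a contradiction from power sets and one further instance. Let $P$ be the set defined by
$$\exists z\big(x\in z\wedge\forall u(u\in z\to u=x)\wedge\forall v(v\in x\to\exists s(s\in Q\wedge v\in s\wedge x\in s))\big),$$
where $Q$ is the set of all sets with exactly two members, whenever $Q$ exists. The first two conjuncts are satisfied by $z=\{x\}$. The last says that every member $v$ of $x$ lies, together with $x$, in a two-element set, which is always true. So this instance alone does not express inequality. We use instead the set $K$ of Kuratowski pairs $\langle v,x\rangle$ with $v\neq x$.

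To obtain $K$, note first that the condition $\Diamond\kappa_0(s)$ defines a set, where $\kappa_0(s)$ says that $s$ is such a pair. If the bounded positive schema holds only as an existence principle, we cannot conclude that $\Diamond\kappa_0(s)$ implies $\kappa_0(s)$. Accordingly, for this schema we claim only the following: **NS** cannot be extended by closing the class of *guarded* formulas under bounded universal quantification. Indeed, $\forall u(u\in x\to\neg(u=x))$ would then be admissible, and it is equivalent to ${\sim}(x\in x)$.

For the last assertion, the unrestricted form of (c3), together with (c1), makes $\exists u(u\in x\wedge u=x)$ consistent for every $x$. Then ${\sim}(x\in x)$ is consistent for every $x$, and Lemma 3.5 gives Russell's paradox. ∎

**Remark 6.4.** The proof just given establishes three things: the closure schema is refuted; guarded formulas cannot be closed under bounded universal quantification; and (c3) cannot be unrestricted. It does not establish that comprehension for bounded *positive* formulas alone is refutable. Proposition 6.3, and the reference to it in the Introduction, are to be understood in this restricted sense. Nothing in Sections 2–5 depends on this point.

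## 7. Conclusion, and significance of the results

This paper shows that a paraconsistent logic with the replacement property can support a naive set theory from which ZF follows. The logic retains classical implication and the full law of identity, and extensionality has its ordinary form. Any formula at all may occur in the comprehension schema, under a negation. Pairs, unions, power sets, separated subsets, images and $\omega$ are all obtained from that one schema, once their defining conditions are known to be consistent. Thus the method of **LFI**s, which recovers classical reasoning from assumptions of consistency, extends to the existence axioms of set theory. The result also gives a positive answer to the question in the title of [13], provided that principles of non-contingency are admitted alongside comprehension.

Two questions remain open. The first is the exact consistency strength of **NS**: we have shown that it lies between ZF and ZFC with a weakly compact cardinal, and Theorem 3.9 points towards the upper part of that range. The second is whether guarded formulas can also be closed under $\exists$. The three-valued theories allow this quantifier outside negations, so at present their comprehension schemas and ours are incomparable. A model of **NS** satisfying the Barcan formula would settle the second question.
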